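\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\sep}{\mathrm S}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title{An Elementary Proof of the Partial Differential L\"uroth's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the partial differential L\"uroth's theorem of Li and Wei.
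For a differential field $\F$ of characteristic $0$ with $m$ derivations and differential indeterminates $\bu=u_1,\ldots,u_n$, the theorem says that a differential field $\G$ with $\F\subsetneq\G\subseteq\F\langle\bu\rangle$ is generated over $\F$ by one element exactly when
$\omega_{\bu/\G}(t)=n\binom{t+m}{m}-\binom{t+m-s}{m}$ for some $s\in\mathbb N$.
The proof rests on one observation: if two differentially dependent rational functions have the same leader, then the ratio of their separants lies in the differential field they generate.
We use only the chain rule, Gauss's lemma and basic field theory.
The ordinary theorem of Ritt and Kolchin is included.
\end{abstract}

\section{Introduction}

A curve that can be parametrized by rational functions can also be parametrized birationally.
This is L\"uroth's theorem of 1875 \cite{Luroth}.
In the language of fields, every field between $k$ and $k(x)$ is a simple extension of $k$.
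The conclusion persists for subfields of $k(x_1,\ldots,x_n)$ of transcendence degree one over $k$; see Igusa \cite{Igusa}, Samuel \cite{Samuel}, and the constructive proof of Ollivier and Sadik \cite{OS}.
The algebraic theorem has proofs that need little more than Gauss's lemma, such as those in \cite[\S10.2]{vdW} and \cite{Bergman}.

For ordinary differential fields, the analogous theorem is due to Ritt \cite{Ritt1932} and, for arbitrary base fields of characteristic $0$, to Kolchin \cite{Kolchin1944,Kolchin1947}.
Its extension to several indeterminates is indicated in \cite[p.~164]{Kolchin1973}, and D'Alfonso, Jeronimo and Solern\'o bounded the order and degree of a generator \cite{DJS2014,DJS2018}.
With two derivations the statement is false, as Kolchin's example $\F\langle\delta_1u,\delta_2u\rangle$ shows \cite{Kolchin1944}.
In 2022, Li and Wei determined exactly when it holds \cite[Theorem 3.1 and Corollary 3.4]{LW}:

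\begin{quote}
{\it (Partial Differential L\"uroth's Theorem)}
Suppose that $\F$ has characteristic $0$ and $m$ commuting derivations, that $\bu=(u_1,\ldots,u_n)$ is differentially independent over $\F$, and that $\F\subsetneq\G\subseteq\F\langle\bu\rangle$ are differential fields.
Then $\G=\F\langle v\rangle$ for some $v$ if and only if the differential dimension polynomial of $\bu$ over $\G$ satisfies
\begin{equation}\label{eq-omega}
\omega_{\bu/\G}(t)=n\binom{t+m}{m}-\binom{t+m-s}{m}
\end{equation}
for some $s\in\mathbb N$. The L\"uroth generator $v$ is unique up to a linear fractional transformation over $\F$.
\end{quote}

Their proof, the only earlier one we know for $m>1$, follows Kolchin's.
It identifies the ideal of $\bu$ over $\G$ with the general component of a differential polynomial, factors this polynomial in two sets of differential variables, and treats the factors one after another by means of generic points and a change of ranking.
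It ends with Kolchin's theorem on differential isomorphisms.
The converse is proved separately, with the Jacobian criterion.

In this paper, we prove the whole theorem without differential ideals, so that characteristic sets, general components, generic points and the isomorphism theorem are not needed.
We work instead with the set of leaders of the elements of $\G$ itself.
If $g,h\in\G$ are differentially dependent and have the same leader, one partial differentiation shows that the ratio of their separants lies in $\G$.
When $\G$ has differential transcendence degree one, this lets us shorten any algebraic relation over $\G$ among the derivatives that are not leaders.
Hence there is no such relation, and $\omega_{\bu/\G}$ simply counts these derivatives.
Both directions of the theorem come from this count.
Condition \eqref{eq-omega} says that the leaders are the derivatives of a single $w$, and any element of $\G$ with leader $w$ and least degree in $w$ is then a generator.

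The new steps are Lemma \ref{lm-separant} and Proposition \ref{prop-basis}, which we have not seen elsewhere.
The device of a shortest relation, used in the latter, is the familiar one from the Dedekind--Artin lemma on characters.
The least-degree argument in Section 4 is adapted from Bergman's proof of the algebraic theorem \cite{Bergman}.
The lemmas of Section 2 are known in substance; we give their sources and also their short proofs.

Section 2 fixes the notation and collects these lemmas.
Section 3 computes the dimension polynomial over a subfield of differential transcendence degree one.
Section 4 proves the theorem.

\section{Preliminaries}

Throughout, $\F$ is a field of characteristic $0$ with commuting derivations $\Delta=\{\delta_1,\ldots,\delta_m\}$, $m\ge1$, and the prefix ``$\Delta$-'' stands for ``differential'' or ``differentially''.
Let $\Theta$ be the monoid of operators $\theta=\delta_1^{e_1}\cdots\delta_m^{e_m}$, with $\ord\theta=\sum e_i$.
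The number of operators of order at most $t$ is
\[
N(t)=\binom{t+m}{m}.
\]
Since $N$ is a polynomial with positive leading coefficient, for any fixed integers $a,b$ we have
\begin{equation}\label{eq-growth}
2N(t+a)>N(t+b)\quad\text{for all large }t.
\end{equation}

Let $\bu=(u_1,\ldots,u_n)$ be $\Delta$-indeterminates over $\F$.
Thus the set $U=\{\theta u_j\}$ of \emph{derivatives} is algebraically independent over $\F$, and $\LL=\F\langle\bu\rangle$ is the rational function field $\F(U)$.
Put $\ord(\theta u_j)=\ord\theta$, and for $E\subseteq U$ let $E_t$ be the set of elements of $E$ of order at most $t$.
The letter $\G$ always denotes a $\Delta$-field with $\F\subsetneq\G\subseteq\LL$; it is not assumed to be finitely generated.

Two elements $g,h\in\LL$ are \emph{$\Delta$-dependent} if $R(g,h)=0$ for some nonzero $\Delta$-polynomial $R\in\F\{Y,Z\}$.
We say that $\G$ has \emph{$\Delta$-transcendence degree one} if any two of its elements are $\Delta$-dependent.
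By Lemma \ref{lm-simple} below, this agrees with the usual meaning.

\subsection{Leaders and the differential dimension polynomial}

Order the derivatives $\delta_1^{e_1}\cdots\delta_m^{e_m}u_j$ lexicographically by $(\sum e_i,j,e_1,\ldots,e_m)$.
This is an orderly ranking: each $U_t$ is a finite initial segment of $U$, and for $\delta\in\Delta$ we have $y<\delta y$, and $x<y$ implies $\delta x<\delta y$.
Write $\LL_{<y}=\F(x\in U: x<y)$, so that $\delta(\LL_{<y})\subseteq\LL_{<\delta y}$.

A derivative $y$ \emph{occurs} in $f\in\LL$ if it appears in the reduced form of $f$; in characteristic $0$ this means $\partial f/\partial y\ne0$.
For $f\notin\F$, the \emph{leader} $\ld(f)$ is the highest derivative occurring in $f$, and the \emph{separant} is $\sep_f=\partial f/\partial\ld(f)\neq0$.
An element $f$ with leader $y$ is a nonconstant rational function of $y$ over $\LL_{<y}$, so
\begin{equation}\label{eq-leader}
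f\text{ is transcendental over }\LL_{<y},\qquad y\text{ is algebraic over }\LL_{<y}(f).
\end{equation}

The first lemma is the usual rule for differentiating a $\Delta$-polynomial, stated for fractions; compare the proof of \cite[Lemma 2.6]{LW}.

\begin{lemma}\label{lm-chain}
If $f$ has leader $y$ and $1\ne\theta\in\Theta$, then
$\theta f=\sep_f\cdot\theta y+r$ with $\sep_f,r\in\LL_{<\theta y}$.
Hence $\ld(\theta f)=\theta y$ and $\sep_{\theta f}=\sep_f$ for every $\theta\in\Theta$.
\end{lemma}

\begin{proof}
For $\delta\in\Delta$, the chain rule gives
$\delta f=f^\delta+\sum_{x\le y}(\partial f/\partial x)\,\delta x$,
where $f^\delta\in\LL_{<y}(y)$ comes from differentiating the coefficients.
This settles the case of order one.
If the formula holds for $\theta$, then
$\delta\theta f=\sep_f\cdot\delta\theta y+(\delta\sep_f\cdot\theta y+\delta r)$,
and the term in parentheses lies in $\LL_{<\delta\theta y}$.
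\end{proof}

In particular, the set
\[
\ld(\G)=\{\ld(g): g\in\G\setminus\F\}\subseteq U
\]
is stable under $\Theta$.

The \emph{differential dimension polynomial} $\omega_{\bu/\G}(t)$ of Kolchin \cite{Kolchin1964} is the polynomial that equals $\trdeg\G(U_t)/\G$ for large $t$.
We use nothing about it beyond this definition.
Condition \eqref{eq-omega} reads $\omega_{\bu/\G}(t)=nN(t)-N(t-s)$.
To interpret it we need the following count, which is the lattice-point counterpart of Kolchin's criterion \cite[p.~160, Proposition 4]{Kolchin1973}.

\begin{lemma}\label{lm-count}
Let $E\subseteq U$ be stable under $\Theta$, with $|E_t|=N(t-s)$ for all large $t$.
Then $E=\Theta w$ for a derivative $w$ of order $s$.
\end{lemma}

\begin{proof}
By \eqref{eq-growth}, $E$ cannot contain two disjoint sets $\Theta x$ and $\Theta y$, so $E\subseteq\Theta u_j$ for one $j$.
Taking out the greatest common divisor of the operators, write $E=Jw$, where $w\in U$ and $J\subseteq\Theta$ contains, for each $i$, an operator $\theta_i$ free of $\delta_i$.
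Let $c$ exceed all exponents of $\theta_1,\ldots,\theta_m$.
An operator with at most one exponent less than $c$ is a multiple of some $\theta_i$, so it lies in $J$.
Thus $\Theta\setminus J$ has $O(t^{m-2})$ elements of order at most $t$, and none if $m=1$.
With $r=\ord w$, we get
\[
N(t-r)-N(t-s)=|(\Theta w\setminus E)_t|=O(t^{m-2})
\]
for large $t$.
The coefficient of $t^{m-1}$ on the left is $(s-r)/(m-1)!$.
So $r=s$, the left side vanishes, and $E=\Theta w$.
\end{proof}

\subsection{Simple differential extensions}

The last assertion of the next lemma underlies the order bounds in \cite[Proposition 5]{DJS2014} and \cite[Theorem 4.7]{LW}.

\begin{lemma}\label{lm-simple}
Let $v\in\LL\setminus\F$ have leader $w$.
Then $v$ is $\Delta$-transcendental over $\F$, the field $\F\langle v\rangle$ has $\Delta$-transcendence degree one, and $\ld(\F\langle v\rangle)=\Theta w$.
\end{lemma}

\begin{proof}
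The elements $\theta v$ have distinct leaders $\theta w$, so they are algebraically independent by \eqref{eq-leader}.
Any $g,h\in\F\langle v\rangle$ lie in $\F(\theta v:\ord\theta\le r)$ for some $r$.
Their $2N(t)$ derivatives of order at most $t$ then lie in a field of transcendence degree $N(t+r)$ over $\F$, so $g,h$ are $\Delta$-dependent by \eqref{eq-growth}.

Finally, express $g\in\F\langle v\rangle\setminus\F$ through as few derivatives of $v$ as possible.
Let $\theta v$ be the one with the highest leader, and let $K\subseteq\LL_{<\theta w}$ be the field generated over $\F$ by the others.
Then $g\in K(\theta v)\setminus K$, so $\theta v$ is algebraic over $K(g)$.
By \eqref{eq-leader}, $g\notin\LL_{<\theta w}$, and hence $\ld(g)=\theta w$.
\end{proof}

\section{Subfields of differential transcendence degree one}

In this section, we show that $\omega_{\bu/\G}$ can be read off from $\ld(\G)$ whenever $\G$ has $\Delta$-transcendence degree one.
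The field $\G$ need not be stable under the partial derivations $\partial/\partial y$, but the following lemma is an adequate substitute.

\begin{lemma}\label{lm-separant}
If $g,h\in\LL\setminus\F$ are $\Delta$-dependent and have the same leader $y$, then $\sep_g/\sep_h\in\F\langle g,h\rangle$.
\end{lemma}

\begin{proof}
Take a nonzero $R\in\F\{Y,Z\}$ of least total degree with $R(g,h)=0$.
Among the $\theta$ such that $\theta Y$ or $\theta Z$ appears in $R$, take the one with $\theta y$ highest.
Applying $\partial/\partial(\theta y)$ to $R(g,h)=0$ and using Lemma \ref{lm-chain}, we obtain
\[
\frac{\partial R}{\partial(\theta Y)}(g,h)\cdot\sep_g+\frac{\partial R}{\partial(\theta Z)}(g,h)\cdot\sep_h=0.
\]
The two coefficients lie in $\F\langle g,h\rangle$, and they are not both zero because $R$ has least degree.
As $\sep_g$ and $\sep_h$ are nonzero, neither coefficient is zero, and the lemma follows.
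\end{proof}

\begin{example}
Let $m=2$, $v=(\delta_1u)^2$, $g=\delta_2v$ and $h=g/v$.
Both $g$ and $h$ have leader $\delta_1\delta_2u$.
The separants $\sep_g=2\delta_1u$ and $\sep_h=2/\delta_1u$ change sign under $u\mapsto-u$, so neither lies in $\F\langle g,h\rangle$.
Their ratio $v$ does.
\end{example}

\begin{prop}\label{prop-basis}
Let $\G$ have $\Delta$-transcendence degree one, and put $E=\ld(\G)$ and $X=U\setminus E$.
Then $X$ is algebraically independent over $\G$, and for every $t\in\mathbb N$,
\begin{equation}\label{eq-count}
\trdeg\G(U_t)/\G=nN(t)-|E_t|.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $X$ is dependent, and take a relation
\[
c_1M_1+\cdots+c_kM_k=0
\]
with nonzero $c_i\in\G$, distinct monomials $M_i$ in $X$, and $k\geq 1$ least.
Clearly $k\ge2$.
After a division, we may assume that $c_1=1$ and that the $M_i$ have no common factor.
Let $y$ be the highest derivative occurring in any $c_i$ or $M_i$.
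Note that every $c_i$ in which $y$ occurs has leader $y$.

If $y\in X$, then $y$ occurs in no $c_i$, and so it occurs in some but not all of the $M_i$.
Setting $y=0$ gives a shorter relation.

If $y\in E$, then $y$ occurs in no $M_i$, and so it is the leader of some $c_j$.
Apply $\partial/\partial y$ and divide by $\sep_{c_j}$:
\[
\sum_{i:\ \ld(c_i)=y}\frac{\sep_{c_i}}{\sep_{c_j}}\,M_i=0.
\]
By Lemma \ref{lm-separant}, the coefficients lie in $\G$.
The monomial $M_j$ is present and $M_1$ is not, so this relation is shorter too.
Both cases contradict the choice of $k$, and thus $X$ is independent over $\G$.

By \eqref{eq-leader}, each $y\in E$ is algebraic over $\G(x\in U:x<y)$.
Induction along the ranking shows that $\G(U_t)$ is algebraic over $\G(X_t)$, which gives \eqref{eq-count}.
\end{proof}

\section{Proof of the Partial Differential L\"uroth's Theorem}

With Proposition \ref{prop-basis} at hand, what remains is essentially a proof of the algebraic L\"uroth's theorem.
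We begin with the existence and uniqueness of a generator.

\begin{theorem}[Li--Wei]\label{thm-main}
Let $\G$ be a $\Delta$-field with $\F\subsetneq\G\subseteq\F\langle\bu\rangle$ that satisfies \eqref{eq-omega} for some $s\in\mathbb N$.
Then $\G=\F\langle v\rangle$ for some $v$.
Any two such generators are related by $v_2=(av_1+b)/(cv_1+d)$ with $a,b,c,d\in\F$ and $ad-bc\ne0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the leaders of $\G$.}
Suppose that $g,h\in\G$ are $\Delta$-independent, and choose $r$ with $g,h\in\F(U_r)$.
For $t\ge r$, the field $\G\cap\F(U_t)$ then contains $2N(t-r)$ elements algebraically independent over $\F$.
Thus $\trdeg\G(U_t)/\G\le nN(t)-2N(t-r)$, contrary to \eqref{eq-omega} and \eqref{eq-growth}.
So $\G$ has $\Delta$-transcendence degree one.
By Proposition \ref{prop-basis} and Lemma \ref{lm-count}, $\ld(\G)=\Theta w$ for some $w$, and $X=U\setminus\Theta w$ is algebraically independent over $\G$.

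\medskip
\emph{Step 2: the choice of $v$.}
Let $\bx=(x_1,\ldots,x_k)$ list the derivatives not higher than $w$, with $x_k=w$.
Then $x_1,\ldots,x_{k-1}\in X$, and every element of $\G\cap\F(\bx)$ outside $\F$ has leader $w$.
Among the elements of $\G$ with leader $w$, choose $v=P(\bx)/Q(\bx)$, in reduced form, with
\[
e=\max(\deg_wP,\deg_wQ)\ge1
\]
least.
Let $\bz=(z_1,\ldots,z_k)$ be algebraic indeterminates over $\LL$, and put
\[
\Phi(\bz)=P(\bz)-vQ(\bz).
\]
Since $v\notin\F$, this polynomial has degree $e$ in $z_k$.
Moreover, no nonconstant $C\in\F[\bz]$ divides $\Phi$ in $\LL[\bz]$.
Indeed, expanding the cofactor in an $\F$-basis of $\LL$ that contains $1$ and $v$ would show that $C$ divides both $P$ and $Q$.

We claim that $\Phi$ is irreducible in $\G[\bz]$.
Suppose that $\Phi=A_1A_2$ with nonconstant $A_i\in\G[\bz]$.
Gauss's lemma over the factorial ring $\F[U]$ gives
\[
Q(\bx)P(\bz)-P(\bx)Q(\bz)=B_1B_2,\qquad B_i\in\F[U][\bz],\quad B_i\in\LL^{\times}A_i.
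\]
The left side is a nonzero element of $\F[\bx,\bz]$, so its factors $B_i$ lie in $\F[\bx,\bz]$.
Regard $B_i$ as a polynomial in $\bz$.
The ratios of its nonzero coefficients are those of $A_i$, so they lie in $\G\cap\F(\bx)$.
They do not all lie in $\F$, for otherwise $A_i$ would be proportional to a nonconstant polynomial in $\F[\bz]$.
One of these ratios therefore has leader $w$, and the choice of $e$ forces $\deg_wB_i\ge e$.
Hence $\deg_w(B_1B_2)\ge2e$, whereas the left side has degree at most $e$ in $w$.
This contradiction proves the claim.

\medskip
\emph{Step 3: $v$ generates $\G$.}
Put $\K=\F\langle v\rangle\subseteq\G$.
By Lemma \ref{lm-chain}, $\theta w\in\LL_{<\theta w}(\theta v)$ for $\theta\ne1$, so induction along the ranking gives
\[
\LL=\K(X)(w)=\G(X)(w).
\]
Now $w$ is a root of $\Phi(x_1,\ldots,x_{k-1},z_k)\in\K(X)[z_k]$.
Since $X$ is algebraically independent over $\G$, Step 2 and Gauss's lemma show that this polynomial has degree $e$ and is irreducible over $\G(X)$, hence also over $\K(X)$.
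Thus $[\LL:\K(X)]=e=[\LL:\G(X)]$, and $\K(X)=\G(X)$.
Each $g\in\G$ therefore satisfies $g\,q(X)=p(X)$ with $p,q\in\K[X]$ and $q\ne0$.
Comparing the coefficients of a monomial of $q$, we get $g\in\K$.
So $\G=\F\langle v\rangle$.

\medskip
\emph{Step 4: uniqueness.}
Let $\G=\F\langle v_1\rangle=\F\langle v_2\rangle$.
By Lemma \ref{lm-simple}, $v_1$ is a $\Delta$-indeterminate, so we may apply that lemma again with $v_1$ in place of $\bu$ and $v_2$ in place of $v$.
It gives $v_1\in\Theta\ld(v_2)$, whence $\ld(v_2)=v_1$, that is, $v_2\in\F(v_1)$.
By symmetry, $\F(v_1)=\F(v_2)$.
The generators of the rational function field $\F(v_1)$ are the linear fractional transforms of $v_1$, and the proof is complete.
\end{proof}

The same proposition gives the converse, and with it the full statement quoted in the introduction.

\begin{cor}[Li--Wei]\label{cor-iff}
A $\Delta$-field $\G$ with $\F\subsetneq\G\subseteq\F\langle\bu\rangle$ has a L\"uroth generator if and only if \eqref{eq-omega} holds for some $s\in\mathbb N$.
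In that case $s$ is the order of the leader of every generator.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm-main}.
Conversely, let $\G=\F\langle v\rangle$, $w=\ld(v)$ and $s=\ord w$.
By Lemma \ref{lm-simple}, Proposition \ref{prop-basis} applies with $E=\Theta w$.
Since $|E_t|=N(t-s)$ for $t\ge s$, formula \eqref{eq-count} becomes \eqref{eq-omega}.
\end{proof}

\begin{example}
For $m=2$, Kolchin's field $\G=\F\langle\delta_1u,\delta_2u\rangle$ equals $\F(U\setminus\{u\})$.
Its set of leaders $U\setminus\{u\}$ is not of the form $\Theta w$, so by Lemma \ref{lm-simple} it has no L\"uroth generator.
\end{example}

\begin{remark}
Proposition \ref{prop-basis} and Steps 2 and 3 show that a field $\G$ of $\Delta$-transcendence degree one is simple as soon as $\ld(\G)=\Theta w$ for some $w$.
For $m=1$ this condition is automatic.
Indeed, two elements whose leaders are derivatives of different $u_j$ are $\Delta$-independent, by Lemma \ref{lm-chain} and \eqref{eq-leader}.
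So $\ld(\G)\subseteq\Theta u_j$ for one $j$, and we may take $w=\min\ld(\G)$.
This proves the theorem of Ritt and Kolchin, and its generalization to $n>1$, without Lemma \ref{lm-count}.
\end{remark}

\end{document}
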